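\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\Jpp}{J_{\mathrm{pp}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D_\mu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\hd}{\mathcal H^1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tub}{Tub}
\DeclareMathOperator{\epi}{epi}

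\title{Large deviation principle at speed $n$ for the first-passage metric without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verges proved that the rescaled metric $\hT_n$ of first-passage percolation in a box of $\Z^d$ follows a large deviation principle at speed $n$ when all exponential moments are finite. We prove this principle, with the same rate function $J$, for every weight distribution on $[0,\infty)$, in the topology of convergence in measure and of epigraphs. We then find the optimal assumptions for uniform convergence. There, a large deviation principle holds if and only if all exponential moments are finite, and the estimate $\Pb(\hT_n\simeq D)\approx e^{-nJ(D)}$ holds if and only if $t^{d-1}\Pb(\tau_e>t)^{2d}\to0$. For pointwise convergence we obtain a large deviation principle, with an explicit additional term, for all regular tails, heavy ones included. The local estimate extends to the chemical distance in supercritical percolation.
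\end{abstract}

\section{Introduction}

\subsection{Framework}

\subsubsection{First-passage percolation}
Fix $d\ge2$ and a probability measure $\nu$ on $[0,\infty)$. Give the nearest-neighbour edges of $\Z^d$ independent weights $\tau_e$ with law $\nu$. The passage time $\tau(\pi)$ of a lattice path $\pi$ is the sum of its weights, and $\T(u,v)$ is the infimum of $\tau(\pi)$ over the paths from $u$ to $v$. We write $\T_n(u,v)$ when only paths in $\Lambda_n=\{0,\dots,n\}^d$ are allowed.

For every $\nu$ there is a seminorm $\mu$ on $\R^d$, the \emph{time constant}, such that
\begin{equation}\label{eq:mu}
\frac{\T(0,nz)}n\longrightarrow\mu(z)\quad\text{in probability, for all }z\in\Z^d;
\end{equation}
see \cite{CD,Kes}. It is a norm if $\nu(\{0\})$ is smaller than the bond percolation threshold $p_c$, and it vanishes otherwise. Our object is the random pseudometric
\[
\hT_n(x,y)=\frac1n\T_n(\lfloor nx\rfloor,\lfloor ny\rfloor),\qquad x,y\in X=[0,1]^d .
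\]

\subsubsection{Aim of the paper}
Put
\[
\alpha=\sup\{\lambda\ge0:\E[e^{\lambda\tau_e}]<\infty\}\in[0,\infty].
\]
Assuming $\nu(\{0\})<p_c$, Verges \cite{Ver} proved two theorems on $\hT_n$. If $\alpha=\infty$, it follows a large deviation principle at speed $n$ for uniform convergence, with an explicit rate function $J$. If
\begin{equation}\label{eq:old}
\E\big[\min(\tau_1,\dots,\tau_d)^{d+\xi}\big]<\infty\quad\text{for some }\xi>0,
\end{equation}
where the $\tau_i$ are independent with law $\nu$, then $\Pb(\hT_n\lesssim D)\approx e^{-nJ(D)}$. The first theorem excludes the exponential law, a case raised as a question in \cite{Ver}, and every heavier tail.

We remove the moment assumptions. The main point is that at exponential cost, large weights can only slow down the exit from small sets of vertices. We show that for every $\nu$, outside an event of superexponentially small probability,
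\begin{equation}\label{eq:informal}
\hT_n(x,y)=h_n(x)+D_n(x,y)+h_n(y)+o(1)\qquad(x\ne y).
\end{equation}
Here $D_n\le\mu$ is a pseudometric whose large deviations are governed by $J$, and $h_n(x)$ is the rescaled time needed to leave a ball of radius $o(n)$ around $\lfloor nx\rfloor$. Assumptions on $\nu$ matter only to the extent that the topology detects $h_n$.

\subsection{Main theorems}

\subsubsection{The limit space}
Let $\cM$ be the set of pseudometrics $D$ on $X$ such that $D(x,y)\le\mu(y-x)$. It is compact for the uniform norm $\|\cdot\|_\infty$, and we write $\mu$ for its largest element. For $D\in\cM$ and a Lipschitz curve $\gamma$ in $X$, the metric derivative $|\dot\gamma|_D(t)=\lim_{s\to t}D(\gamma(s),\gamma(t))/|s-t|$ exists almost everywhere. Its integral is the $D$-length $D(\gamma)$ of the curve \cite[Theorem~4.1.6]{AT}.

A \emph{geodesic} is a Lipschitz curve whose $D$-length is the $D$-distance between its endpoints. As in \cite{Ver}, $\cD$ is the set of those $D\in\cM$ for which there is $L<\infty$ such that any two points are joined by a geodesic of Euclidean length at most $L$. An \emph{arc} is an injective curve in $X$ of finite length, parametrized by Euclidean arclength.

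\subsubsection{Large deviations}
A sequence $(Y_n)$ follows the \emph{large deviation principle} (LDP) with the lower semicontinuous rate function $I$ if, for closed $F$ and open $U$,
\[
\limsup_n\tfrac1n\log\Pb(Y_n\in F)\le-\inf_FI,\qquad \liminf_n\tfrac1n\log\Pb(Y_n\in U)\ge-\inf_UI .
\]
These are the \emph{upper} and \emph{lower bounds}. The speed is always $n$. The function $I$ is \emph{good} if its sublevel sets are compact. Events $E_n(\eps)$ depending on a parameter \emph{have rate} $r$ if
\[
\sup_\eps\liminf_n-\tfrac1n\log\Pb(E_n(\eps))=\sup_\eps\limsup_n-\tfrac1n\log\Pb(E_n(\eps))=r .
\]

There is a positively homogeneous function $\Jpp:\R^d\times[0,\infty)\to[0,\infty]$ such that the events $\{\hT_n(x,y)\le t+\eps\}$, $\eps>0$, have rate $\Jpp(y-x,t)$; see \cite[Theorem~1.1]{Ver} or Proposition~\ref{prop:Jpp}. The rate function of \cite{Ver} is
\begin{equation}\label{eq:J}
J(D)=\sup\sum_k\int\Jpp\big(\gamma_k'(t),|\dot\gamma_k|_D(t)\big)\dd t,\qquad D\in\cD,
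\end{equation}
where the supremum is over finite families of disjoint arcs. One sets $J=\infty$ outside $\cD$.

\subsubsection{Result statements}
Let $\mathcal F$ be the space of bounded Borel functions on $X^2$, and define
\[
\mathfrak d(f,g)=\int_{X^2}\big(|f-g|\wedge1\big)+\mathrm d_{\mathrm H}(\epi f,\epi g),
\]
where the last term is the Hausdorff distance between the epigraphs. When using $\mathfrak d$ we identify functions at distance zero. Each class contains at most one element of $\cM$.

\begin{Theorem}\label{thm:main}
Let $\nu$ be any probability measure on $[0,\infty)$. Then $(\hT_n)$ follows the LDP in $(\mathcal F,\mathfrak d)$ with the good rate function $J$.
\end{Theorem}

The next theorem gives the optimal assumption for each of the two results of \cite{Ver}. It shows that a change of topology is unavoidable in Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:unif}
Let $\nu$ be any probability measure on $[0,\infty)$.
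\begin{enumerate}[(i)]
\item Assume that
\begin{equation}\label{eq:tail}\tag{Tail}
\lim_{t\to\infty}t^{d-1}\,\nu\big((t,\infty)\big)^{2d}=0 .
\end{equation}
Then for all $D\in\cD$, the events $\{\hT_n\le D+\eps\}$ and the events $\{\|\hT_n-D\|_\infty\le\eps\}$ have rate $J(D)$. If \eqref{eq:tail} fails, there is no $D\in\cD$ for which either family has a finite rate.
\item The sequence $(\hT_n)$ follows an LDP in $(\mathcal F,\|\cdot\|_\infty)$ if and only if $\alpha=\infty$. The rate function is then $J$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For a tail $t^{-\beta}$, condition \eqref{eq:old} means $\beta>1$, while \eqref{eq:tail} means $\beta>\frac12-\frac1{2d}$. This is weaker even than the condition $\beta>\frac12$ for the shape theorem \cite{CD}. In (ii), sufficiency is the theorem of Verges and necessity is new.
\end{Remark}

Pointwise convergence retains the terms $h_n$ in \eqref{eq:informal}. For $D\in\cM$ and $h:X\to[0,\infty]$, let $D\oplus h$ be equal to $h(x)+D(x,y)+h(y)$ off the diagonal and to $0$ on it. Let $\deg(x)=2d-\#\{i:x_i\in\{0,1\}\}$. With the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$, define
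\[
I(F)=\inf\Big\{J(D)+\alpha\sum_{x\in X}\deg(x)h(x)\;:\;F=D\oplus h\Big\}.
\]
Consider the regularity condition
\begin{equation}\label{eq:reg}\tag{Reg}
-\tfrac1t\log\nu([t,2t])\ \text{ converges in $[0,\infty]$ as }t\to\infty .
\end{equation}
The limit is then $\alpha$, as one sees by summing over dyadic intervals. The condition holds for exponential, Gamma, Weibull, log-normal and Pareto laws, and whenever $\alpha=\infty$.

\begin{Theorem}\label{thm:point}
Let $\nu$ be any probability measure on $[0,\infty)$, and endow $[0,\infty]^{X^2}$ with the product topology.
\begin{enumerate}[(i)]
\item The sequence $(\hT_n)$ satisfies the upper bound with the function $I$.
\item Under \eqref{eq:reg}, it follows the LDP with the good rate function $I$.
\item If $\alpha>0$ and \eqref{eq:reg} fails, it follows no LDP.
\end{enumerate}
\end{Theorem}

Our last result allows infinite weights. It includes the chemical distance, which is the case $\nu=p\delta_1+(1-p)\delta_\infty$ with $p>p_c$. The objects $\mu$, $\Jpp$ and $J$ remain well defined; see Section~\ref{sec:rate}.

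\begin{Theorem}\label{thm:perc}
Let $\nu$ be a probability measure on $[0,\infty]$ with $\nu([0,\infty))>p_c$, and let $D\in\cD$. The two families of events
\[
\{\hT_n\le D+\eps\text{ on }Z^2\}\quad\text{and}\quad\{|\hT_n-D|\le\eps\text{ on }Z^2\},
\]
indexed by $\eps>0$ and the finite sets $Z\subset X$, have rate $J(D)$.
\end{Theorem}

\subsection{Open questions and related works}

\paragraph{Point-point and face-face times.}
Lower-tail probabilities of $\T(0,z)$ decay exponentially with no moment assumption \cite{Kes,Ahl}. For polynomial tails, Ahlberg \cite{Ahl} showed that the upper tail is governed by the edges at the endpoints. For tails of order $e^{-\alpha t}$, Nakajima \cite{Nak} and Cosco and Nakajima \cite{CN} showed that an excess $\xi n$ has rate $2d\alpha\xi$. This is the constant found in $I$ at interior points. The paper \cite{Nak} also gives an irregular tail for which no rate exists; Theorem~\ref{thm:point}(iii) turns that phenomenon into a criterion. Chow and Zhang \cite{CZ} proved that the upper tail of the face-face time has speed $n^d$ under one exponential moment. Proposition~\ref{prop:bulk} is a superexponential bound of the same kind which needs no moment.

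When $\alpha=0$ and \eqref{eq:reg} fails, Proposition~\ref{prop:factor} shows that the pointwise LDP is equivalent to LDPs for the real variables $h_n(x)$. We do not know how to express this as an explicit condition on $\nu$.

\paragraph{Large deviations at the metric level.}
Besides \cite{Ver}, LDPs for random metrics were proved by Verges \cite{Verd} at speed $n^d$ for bounded weights, and by Das, Dauvergne and Vir\'ag \cite{DDV} for the directed landscape.

\paragraph{The chemical distance.}
Its point-point deviations are studied in \cite{GM,DN}. Theorem~\ref{thm:perc} is a local statement, and Theorem~\ref{thm:main} is false as it stands for infinite weights: when $d=2$, the box is cut in two halves with probability at least $\nu(\{\infty\})^{n+1}$. We leave the full LDP open in that setting.

\subsection{Outline of the proofs}
Sections~\ref{sec:top} and~\ref{sec:rate} contain deterministic lemmas and the properties of $\Jpp$ and $J$.

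In Section~\ref{sec:relax} we define $D_n$ by letting a traveller alternate between the lattice and the homogeneous medium $\mu$, with a small penalty at each change. We prove the LDP for $D_n$ for every $\nu$. Three ideas there come from \cite{Ver}: forcing a network of geodesics by the FKG inequality, bounding the number of fast excursions away from a curve, and using strict monotonicity to pass from one-sided to two-sided estimates. We do not use the theorems of \cite{Ver}.

Section~\ref{sec:bulk} is the core of the paper. We show that with superexponentially high probability, there is a large set of vertices which meets every long path and on which $\T_n\le\mu+o(n)$. Going around clusters of large weights is a classical device \cite{CD,CK,Kes}, but its price grows with the threshold that defines them. We therefore use it only inside tubes of width of order $\log^2n$, and show that few disjoint tubes fail. This yields \eqref{eq:informal} and Theorem~\ref{thm:main}.

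Sections~\ref{sec:unif} and~\ref{sec:point} deduce Theorems~\ref{thm:unif} and~\ref{thm:point} from \eqref{eq:informal} and estimates on $h_n$.

\subsection{Notations and conventions}
Unless stated otherwise, distances, diameters and the closed balls $B(x,r)$ refer to the supremum norm $\|\cdot\|$ of $\R^d$. The canonical basis is $(\mathrm e_i)$. For a curve or path $\gamma$ from $x$ to $y$ we put $\Delta\gamma=y-x$. The one-dimensional Hausdorff measure is $\hd$. A \emph{hyperplane} is a set $\{u\in\Lambda_n:u_i=j\}$.

The letter $C$ denotes constants depending only on $d$ and $\nu$. We fix $b_0<\infty$ with $\nu([0,b_0])>0$. Events $E_n$ are \emph{negligible} if $\frac1n\log\Pb(E_n)\to-\infty$.

For decreasing events of the weights, the probability of the intersection is at least the product of the probabilities (FKG). The probability that they occur on disjoint sets of edges is at most that product (BK, see \cite{BK} and \cite[Section~4]{Kes}). From \cite{DZ} we use the contraction principle, the invariance of an LDP with good rate function under exponential equivalence, and the Dawson--G\"artner theorem (Theorems 4.2.1, 4.2.13 and 4.6.1).

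\section{Topological preliminaries}\label{sec:top}

\subsection{Geodesic networks}
The following lemma is a finite version of the highway networks of \cite{Ver}.

\begin{Lemma}\label{lem:network}
Let $D\in\cD$.
\begin{enumerate}[(i)]
\item Any two distinct points of $X$ are joined by a geodesic arc.
\item Let $Z\subset X$ be finite. There is a finite family of geodesic arcs, with finite pairwise intersections, such that any distinct $z,z'\in Z$ are joined by a concatenation of these arcs of total $D$-length $D(z,z')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Lengths are lower semicontinuous under uniform convergence. By the Arzel\`a--Ascoli theorem, some geodesic between the two points has minimal Euclidean length. Erasing a loop leaves a geodesic, so its arclength parametrization is injective.

(ii) We treat the pairs one at a time. Let $\mathcal A$ be the family built so far and $\sigma:[0,\ell]\to X$ a geodesic arc from $z$ to $z'$. Put $t_0=0$. Given $t_i$, let $s_i$ be the first time in $[t_i,\ell]$ at which $\sigma$ lies on an arc $\gamma_i\in\mathcal A\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$, and let $t_{i+1}$ be the last time at which $\sigma$ lies on $\gamma_i$. If there is no such arc, put $s_i=\ell$ and stop. This takes at most $\#\mathcal A+1$ steps.

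The pieces $\sigma|_{[t_i,s_i]}$ meet the arcs of $\mathcal A$ at most at their endpoints. We add the nontrivial ones to $\mathcal A$. Subarcs of geodesics are geodesics, so replacing $\sigma|_{[s_i,t_{i+1}]}$ by the subarc of $\gamma_i$ with the same endpoints does not change the $D$-length of $\sigma$. When all pairs have been treated, cut the arcs at the endpoints of all the subarcs used.
\end{proof}

\subsection{Bypassing a set of edges}
Two edges of $\Lambda_n$ are \emph{neighbours} if they are sides of a common unit square of $\Lambda_n$. A \emph{clump} is a set of edges which is connected for this relation. A clump of $j$ edges has diameter at most $j$. The next proof uses the cycle space argument of Tim\'ar \cite{Tim}.

\begin{Lemma}\label{lem:bypass}
Let $K$ be a set of edges of $\Lambda_n$.
\begin{enumerate}[(i)]
\item Let $\pi$ be a path from $u$ to $v$ in $\Lambda_n$. If $K$ does not separate $u$ from $v$, they are joined by a self-avoiding path which avoids $K$ and uses only edges of $\pi$ and neighbours of edges of $K$.
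\item Let $1\le r\le n$. If all clumps in $K$ have fewer than $r$ edges, then removing $K$ from $\Lambda_n$ leaves at most one component of diameter at least $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Assume $u\neq v$ and let $\pi'$ be a path from $u$ to $v$ avoiding $K$. Count edges modulo $2$. The cycle $\pi+\pi'$ is a sum $\sum_{f\in F}\partial f$ of boundaries of unit squares of $\Lambda_n$. Let $F_1$ consist of the squares of $F$ with a side in $K$. The edge set
\[
\pi+\sum_{f\in F_1}\partial f=\pi'+\sum_{f\in F\setminus F_1}\partial f
\]
has $u$ and $v$ as its only vertices of odd degree, so it contains a path between them. The right-hand side shows that it avoids $K$. The left-hand side gives the other property.

(ii) Let $K_1,K_2$ be disjoint, with no edge of $K_1$ a neighbour of an edge of $K_2$. If neither separates $u$ from $v$, then neither does $K_1\cup K_2$: apply (i) to $K_1$ and a path avoiding $K_2$. We may thus assume that $K$ is a single clump. It then lies in a box $Q$ of diameter less than $r$. The set $\Lambda_n\setminus Q$ is a union of hyperplanes of all $d\ge2$ directions, so it is connected. Every component of diameter at least $r$ meets it.
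\end{proof}

\section{The rate functions}\label{sec:rate}

In this section and the next, $\nu$ is a law on $[0,\infty]$ with $\nu([0,\infty))>p_c$. We use three known facts.
\begin{enumerate}[(a)]
\item For $z\in\Z^d\setminus\{0\}$, $\T(0,nz)/n$ converges in law to a variable equal to $\mu(z)$ with positive probability and to $\infty$ otherwise. Here $\mu$ is either a norm or zero \cite[Theorems 1, 2 and 4]{CT}.
\item The time constant of the weights $\tau_e\wedge b$ tends to $\mu$ on $\R^d$ as $b\to\infty$ \cite[Theorem~1.2]{GMPT}.
\item For finite weights and $\eps>0$, $\Pb(\T(0,z)<\mu(z)-\eps\|z\|)$ decays exponentially in $\|z\|$ \cite[Theorem~3]{Ahl}.
\end{enumerate}

\subsection{Elementary rate function}
For finite weights the next statement is essentially \cite[Theorem~1.1]{Ver}.

\begin{Proposition}\label{prop:Jpp}
There is a function $\Jpp:\R^d\times[0,\infty)\to[0,\infty]$ with the following properties.
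\begin{enumerate}[(i)]
\item It is lower semicontinuous, subadditive and positively homogeneous. It is even in the first variable and nonincreasing in the second.
\item $\Pb(\T(0,z)\le t)\le e^{-\Jpp(z,t)}$ for all $z\in\Z^d$ and $t\ge0$.
\item $\Pb(\hT_n(x,y)\le t+\eps)\ge e^{-n\Jpp(y-x,t)-o(n)}$ for all $x,y\in X$, $t\ge0$ and $\eps>0$.
\item $\Jpp(x,t)=0$ if and only if $t\ge\mu(x)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal E$ be the set of $(z,s,c)\in\Z^d\times[0,\infty)^2$ such that $\Pb(\T(0,z)\le s)\ge e^{-c}$. By FKG it is stable under addition. The closure of $\bigcup_{m\ge1}\mathcal E/m$ is therefore a closed convex cone. We define $\Jpp$ as the function with this epigraph. Items (i) and (ii) follow.

For (iii), assume that $j=\Jpp(y-x,t)$ is finite and let $\eta>0$ be small. Choose $(z,s,c)\in\mathcal E$ and $m$ such that $(z,s,c)/m$ is within $\eta^2$ of $(y-x,t,j)$. For $R$ large, with probability at least $e^{-c-\eta m}$, a path in $B(0,R)$ joins $0$ to $z$ in time at most $s+\eta m$.

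Let $x',y'$ be the images of $x,y$ under the homothety of ratio $1-\eta$ about the centre of $X$. Starting at $\lfloor nx'\rfloor$, put $\lfloor(1-\eta)n/m\rfloor$ translates of this event end to end. The paths stay within $\eta^2n+O(1)$ of $[nx',ny']$, hence in $\Lambda_n$. Join the two ends to $\lfloor nx\rfloor$ and $\lfloor ny\rfloor$ by at most $C\eta n$ edges, and require these to have weight at most $b_0$. By FKG, $\Pb(\hT_n(x,y)\le t+C\eta)\ge e^{-n(j+C\eta)}$ for large $n$. This proves (iii).

If $x\in\Z^d$ and $t>\mu(x)$, then (a) and (ii) show that $n\Jpp(x,t)$ is bounded in $n$, so $\Jpp(x,t)=0$. By (i) this extends to all $x\in\R^d$ and $t\ge\mu(x)$. If $t<\mu(x)$, then by (b) this inequality also holds for some truncated weights. Assume $\|x\|\le1$, by homogeneity. Truncation decreases passage times, so (c) for the truncated weights and (iii) give $\Jpp(x,t)>0$.
\end{proof}

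Suppose that $\mu$ is a norm. The function $\Jpp(x,t)+t$ is lower semicontinuous, homogeneous and positive away from the origin. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:coercive}
\Jpp(x,t)+t\ge\kappa\|x\| .
\end{equation}
Moreover, convexity and (iv) give
\begin{equation}\label{eq:strict}
\Jpp(x,t')>\Jpp(x,t)\quad\text{whenever $t'<t\le\mu(x)$ and $\Jpp(x,t)<\infty$.}
\end{equation}

\subsection{Chords and strict monotonicity}

\begin{Lemma}\label{lem:J}
Let $D\in\cD$.
\begin{enumerate}[(i)]
\item $J(D)$ is the supremum of $\sum_k\Jpp(\Delta\gamma_k,D(\gamma_k))$ over finite families of disjoint arcs. The supremum is the same if finite intersections are allowed.
\item If $D'\in\cM$ and $D'\le D$, then $J(D')\ge J(D)$. The inequality is strict if $D'\ne D$ and $J(D)<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On an arc $\gamma$, put $j_D(\gamma(t))=\Jpp(\gamma'(t),|\dot\gamma|_D(t))$. We first check that two arcs $\gamma,\sigma$ give the same value $\hd$-almost everywhere on $\gamma\cap\sigma$. Almost every $z\in\gamma\cap\sigma$ is a limit of other points $z_k\in\gamma\cap\sigma$, and is a point where both arcs have a unit tangent and a metric derivative. By injectivity, the parameters of $z_k$ converge to those of $z$. Any limit point of $(z_k-z)/\|z_k-z\|_2$ is thus equal to both tangents up to sign, and $D(z,z_k)/\|z_k-z\|_2$ tends to both metric derivatives. The two values agree.

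Given arcs $\gamma_1,\dots,\gamma_N$, each set $\gamma_k\setminus\bigcup_{l<k}\gamma_l$ is a countable disjoint union of relatively open subarcs. These can be exhausted by compact ones, so
\begin{equation}\label{eq:Gamma}
J(D)=\sup\Big\{\int_\Gamma j_D\dd\hd:\Gamma\text{ is a finite union of arcs}\Big\}.
\end{equation}

(i) By Jensen's inequality, $\Jpp(\Delta\gamma,D(\gamma))\le\int_\gamma j_D\dd\hd$. By \eqref{eq:Gamma}, both suprema are at most $J(D)$. Conversely, cut an arc $\gamma$ into $2^P$ pieces $\gamma^i$ of equal length. The average of $(\gamma',|\dot\gamma|_D)$ over the piece containing $t$ converges to its value at $t$, for almost every $t$. Homogeneity, lower semicontinuity and Fatou's lemma give
\[
\liminf_{P\to\infty}\sum_i\Jpp(\Delta\gamma^i,D(\gamma^i))\ge\int_\gamma j_D\dd\hd .
\]
Shortening the pieces slightly makes them disjoint, and lower semicontinuity concludes.

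(ii) We may assume $D'\in\cD$. Since $j_{D'}\ge j_D$ on every arc, $J(D')\ge J(D)$. Suppose now that $D'(x,y)<D(x,y)$ and $J(D)<\infty$. A $D'$-geodesic arc $\gamma$ from $x$ to $y$ satisfies $D'(\gamma)<D(\gamma)$. Hence $|\dot\gamma|_{D'}<|\dot\gamma|_D\le\mu(\gamma')$ on a set of positive measure. By \eqref{eq:strict}, $c=\int_\gamma(j_{D'}-j_D)\dd\hd$ is positive. For every $\Gamma$ as in \eqref{eq:Gamma},
\[
J(D')\ge\int_{\Gamma\cup\gamma}j_{D'}\dd\hd\ge\int_\Gamma j_D\dd\hd+c .
\]
Thus $J(D')\ge J(D)+c$.
\end{proof}

\section{The relaxed metric}\label{sec:relax}

Fix a sequence $\theta_n\to0$ with $\theta_n\ge n^{-1/4}$.

\begin{Definition}
A \emph{chain} is a curve in $X$ made of finitely many consecutive links of two kinds. A \emph{jump} is a segment from a point $x$ to a point $y$; its duration is $\mu(y-x)$. A \emph{road} is a curve $\pi/n$, where $\pi$ is a path in $\Lambda_n$ with $\tau(\pi)<\infty$; its duration is $\tau(\pi)/n+\theta_n$. The duration $t(\sigma)$ of a chain $\sigma$ is the sum of those of its links. The \emph{relaxed metric} $D_n(x,y)$ is the infimum of $t(\sigma)$ over chains from $x$ to $y$.
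\end{Definition}

Clearly $D_n\in\cM$, $D_n$ is a nondecreasing function of the weights, and
\begin{equation}\label{eq:below}
D_n\le\hT_n+\theta_n+C/n .
\end{equation}

\begin{Proposition}\label{prop:relax}
\begin{enumerate}[(i)]
\item The sequence $(D_n)$ follows the LDP in $\cM$ with the good rate function $J$.
\item If $J(D)<\infty$ and $\eps>0$, there is $\eta>0$ such that for large $n$,
\[
\Pb\big(D_n\le D+\eta,\ \|D_n-D\|_\infty\ge\eps\big)\le e^{-n(J(D)+\eta)} .
\]
\item For $D\in\cD$, the events $\{D_n\le D+\eps\}$ have rate $J(D)$.
\end{enumerate}
\end{Proposition}

We deduce this proposition and Theorem~\ref{thm:perc} from three lemmas, which we prove afterwards. Put
\[
\Sigma_n=\frac1n\sup\sum_i\Jpp(\Delta\pi_i,\tau(\pi_i)),
\]
where the supremum is over families of at most $\sqrt n$ edge-disjoint paths in $\Lambda_n$ with finite passage times.

\begin{Lemma}\label{lem:lower}
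Let $D\in\cD$, $\eps>0$, and let $Z\subset X$ be finite. Then $\Pb(\hT_n\le D+\eps\text{ on }Z^2)\ge e^{-nJ(D)-o(n)}$.
\end{Lemma}

\begin{Lemma}\label{lem:BK}
For all $s\ge0$, $\Pb(\Sigma_n>s)\le e^{-sn+o(n)}$.
\end{Lemma}

\begin{Lemma}\label{lem:liminf}
Assume that $\mu$ is a norm. Suppose that along a subsequence, deterministic configurations satisfy $\Sigma_n\le s$ and $D_n\to D$. Then $D\in\cD$ and $J(D)\le s$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
If $\mu=0$, then $\cM=\{0\}$ and $J(0)=0$, so there is nothing to prove. Otherwise let $D\in\cM$ and $s<J(D)$. By Lemma~\ref{lem:liminf} and a diagonal extraction, $D$ has an open neighbourhood $V$ such that $\{D_n\in V\}\subset\{\Sigma_n>s\}$ for large $n$. By Lemma~\ref{lem:BK},
\begin{equation}\label{eq:local}
\Pb(D_n\in V)\le e^{-sn+o(n)} .
\end{equation}
Since $\cM$ is compact, the upper bound in (i) follows.

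In (ii), we have $J>J(D)$ on the compact set $\{D'\le D,\ \|D'-D\|_\infty\ge\eps\}$, by Lemma~\ref{lem:J}. Cover this set by finitely many open sets, each satisfying \eqref{eq:local} for some $s>J(D)$. By compactness they also cover $\{D'\le D+\eta,\ \|D'-D\|_\infty\ge\eps\}$ for small $\eta$. This proves (ii).

The same covering argument for $\{D'\le D\}$ shows that the rate in (iii) is at least $J(D)$. If $Z$ is $\eps$-dense in $X$, then \eqref{eq:below} and the bounds $D_n,D\le\mu$ give, for large $n$,
\begin{equation}\label{eq:net}
\{\hT_n\le D+\eps\text{ on }Z^2\}\subset\{D_n\le D+C\eps\}.
\end{equation}
So Lemma~\ref{lem:lower} completes the proof of (iii).

By (ii) and (iii), $\Pb(\|D_n-D\|_\infty<\eps)\ge e^{-nJ(D)-o(n)}$, which is the lower bound in (i). Comparing it with \eqref{eq:local} shows that $J\ge s$ on $V$. Hence $J$ is lower semicontinuous on the compact space $\cM$, and therefore good.
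\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
By \eqref{eq:net} and Proposition~\ref{prop:relax}(iii), both rates are at least $J(D)$. Assume $J(D)<\infty$, fix $Z$ and $\eps$, and take $\eta$ from Proposition~\ref{prop:relax}(ii). By \eqref{eq:net}, there are $\eps'\le\eps$ and a finite $Z'\supset Z$ such that the event $\{\hT_n\le D+\eps'\text{ on }Z'^2\}$ implies $D_n\le D+\eta$ for large $n$. By Lemma~\ref{lem:lower}, its intersection with $\{\|D_n-D\|_\infty<\eps\}$ has probability at least $e^{-nJ(D)-o(n)}$. On that intersection, \eqref{eq:below} gives $|\hT_n-D|\le2\eps$ on $Z^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take the arcs $\gamma_k$ of Lemma~\ref{lem:network}(ii), with endpoints $x_k,y_k$. For small $\eps'>0$, the events $\{\hT_n(x_k,y_k)\le D(\gamma_k)+\eps'\}$ together imply the event in the lemma. By FKG and Proposition~\ref{prop:Jpp}(iii), they all occur with probability at least
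\[
\exp\Big(-n\sum_k\Jpp(\Delta\gamma_k,D(\gamma_k))-o(n)\Big).
\]
The sum is at most $J(D)$ by Lemma~\ref{lem:J}(i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BK}]
Let $E(u,v,j)$ be the event that some path $\pi$ from $u$ to $v$ in $\Lambda_n$ satisfies $\tau(\pi)<\infty$ and $\Jpp(v-u,\tau(\pi))\ge j$. The set of $t$ with $\Jpp(v-u,t)\ge j$ is an initial interval of $[0,\infty)$. So this event is decreasing, and it has probability at most $e^{-j}$ by Proposition~\ref{prop:Jpp}(ii).

If $\Sigma_n>s$, then at most $\sqrt n$ events $E(u_i,v_i,j_i)$ occur disjointly, with integers $0\le j_i\le sn+1$ such that $\sum_ij_i\ge sn-\sqrt n$. There are $e^{o(n)}$ choices for these data. The BK inequality concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liminf}]
Define the \emph{cost} $c(\sigma)$ of a chain as the sum of $\Jpp(\Delta\pi,\tau(\pi))/n$ over its roads. Since $\Jpp$ is subadditive and vanishes at $(x,\mu(x))$, \eqref{eq:coercive} gives
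\begin{equation}\label{eq:cost}
c(\sigma)\ge\Jpp(\Delta\sigma,t(\sigma))\ge\kappa\|\Delta\sigma\|-t(\sigma).
\end{equation}
A family of chains of bounded total duration has $O(n^{1/4})$ roads. If these roads are edge-disjoint, the total cost is therefore at most $s$ for large $n$.

Call a chain \emph{simple} if its roads are self-avoiding and pairwise vertex-disjoint. Any chain contains a simple chain with the same endpoints and no larger duration. Indeed, if two roads meet, we delete the part of the chain between the two visits and merge the roads; at the end we erase loops. We will cut chains only at points of jumps and at vertices of roads. Each cut adds at most $\theta_n$ to the total duration.

\emph{Step 1: $D\in\cD$.} Let $L=(s+\max D+1)/\kappa$. Fix $x,y\in X$ and an integer $N\ge1$. Take a simple chain from $x$ to $y$ of duration $D(x,y)+o(1)$. Cut it as soon as it is at distance at least $L/N$ from the previous cut, starting from $x$. If this produced $N$ complete pieces, summing \eqref{eq:cost} over them would give $s\ge\kappa L-D(x,y)-o(1)$. This is false for large $n$, so there are at most $N$ pieces in all.

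Passing to a subsequential limit of the cut points, we find $x=z_0,\dots,z_N=y$ with
\[
\|z_{i+1}-z_i\|\le L/N,\qquad\sum_iD(z_i,z_{i+1})\le D(x,y).
\]
The broken line passing through $z_i$ at time $i/N$ is $L$-Lipschitz. Let $\gamma$ be a subsequential limit of these lines as $N\to\infty$. By continuity of $D$ and the triangle inequality, $\sum_jD(\gamma(t_j),\gamma(t_{j+1}))\le D(x,y)$ for every subdivision $(t_j)$. Thus $\gamma$ is a geodesic, of Euclidean length at most $L\sqrt d$.

\emph{Step 2: $J(D)\le s$.} Take finitely many disjoint arcs $\gamma_k$, and $\rho>0$ such that their mutual distances exceed $4\rho$. Put $R=2s/(\kappa\rho)$ and let $0<\eta\le\kappa\rho/4$. We claim that for large $n$, the endpoints of each $\gamma=\gamma_k$ are joined by a chain which stays within $2\rho$ of $\gamma$ and has duration at most $D(\gamma)+(7R+1)\eta$.

Choose successive points $x_0,\dots,x_P$ on $\gamma$, from one endpoint to the other, with $\mu(x_{p+1}-x_p)\le\eta$. Let $\sigma_p$ be a simple chain from $x_p$ to $x_{p+1}$ of duration $D(x_p,x_{p+1})+o(1)\le2\eta$. Call $p$ \emph{bad} if $\sigma_p$ reaches distance $\rho$ from $x_p$. In that case, the \emph{arm} of $p$ is $\sigma_p$ cut at the first opportunity at distance at least $\rho$.

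By \eqref{eq:cost}, each arm has cost at least $\kappa\rho/2$. A maximal family of arms with vertex-disjoint roads thus has at most $R$ members. Assign to each bad $p$ a member which shares a road vertex with the arm of $p$. If $p$ and $q$ are assigned the same member, then $x_p$ and $x_q$ are joined inside three arms by a chain of duration at most $6\eta$.

We now travel from $x_0$ to $x_P$. At $x_p$, if $p$ is not bad, follow $\sigma_p$. If $p$ is bad, go as above to $x_q$, where $q$ is the largest index assigned the same member, and then jump to $x_{q+1}$. The second case occurs at most $R$ times. The total duration is at most $\sum_pD(x_p,x_{p+1})+7R\eta+o(1)$, which proves the claim.

Make the resulting chains simple. They lie in disjoint regions, so \eqref{eq:cost} yields
\[
s\ge\sum_k\Jpp\big(\Delta\gamma_k,D(\gamma_k)+(7R+1)\eta\big).
\]
The number $R$ does not depend on $\eta$. Let $\eta\to0$, and use lower semicontinuity and Lemma~\ref{lem:J}(i).
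\end{proof}

\section{Large deviation principle for an arbitrary distribution}\label{sec:bulk}

From now on $\nu$ is an arbitrary law on $[0,\infty)$. For $\delta>0$, let $\cR_n(\delta)$ be the event that there is a set $\cB\subset\Lambda_n$, called the \emph{bulk}, such that:
\begin{enumerate}
\item[(B1)] every path in $\Lambda_n$ of diameter at least $\delta n$ meets $\cB$;
\item[(B2)] $\T_n(u,v)\le\mu(v-u)+\delta n$ for all $u,v\in\cB$;
\item[(B3)] $\#(\Lambda_n\setminus\cB)\le\delta n^d$.
\end{enumerate}

\begin{Proposition}\label{prop:bulk}
For every $\delta>0$, the complement of $\cR_n(\delta)$ is negligible.
\end{Proposition}

\subsection{Construction of the bulk}
Put $w=\lceil\log^2n\rceil$ and fix parameters $b\ge1$ and $\eta>0$. An edge is \emph{heavy} if $\tau_e>b$, and \emph{light} otherwise. A vertex $u$ is \emph{free} if a path of light edges of $\Lambda_n$ joins it to a vertex at distance $w$. This depends only on the edges in $B(u,w)$.

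Let $\Tub_r(x,y)$ be the set of points within distance $r$ of the segment $[x,y]$. A pair $(x,y)\in\Lambda_n^2$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] no clump of $w$ heavy edges has an edge in $\Tub_{3w}(x,y)$;
\item[(G2)] any free vertices $u\in B(x,w)$ and $v\in B(y,w)$ are joined by a path in $\Lambda_n\cap\Tub_{5w}(x,y)$ with passage time at most $\mu(y-x)+\eta n$.
\end{enumerate}
Otherwise it is \emph{bad}. This depends only on the edges in $\Tub_{5w}(x,y)$, which we call the \emph{tube} of the pair. Note that (G1) also excludes larger heavy clumps.

\begin{Lemma}\label{lem:free}
For large $n$, if $(x,y)$ is good, then every path from $x$ which reaches distance $w$ from $x$ contains a free vertex of $B(x,w)$.
\end{Lemma}

\begin{Lemma}\label{lem:good}
Let $A,\eta>0$. If $b$ is large enough, then for large $n$ every pair is bad with probability at most $e^{-Aw}$.
\end{Lemma}

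We first prove the proposition from these two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Fix a small $\eta>0$ and a large $A$, and choose $b$ as in Lemma~\ref{lem:good}. By the Peierls argument, the percolation probability in a planar quadrant tends to $1$ as the parameter does. We may thus also assume that each vertex is free with probability at least $1-\eta$. Split $\Lambda_n$ into its residue classes modulo $2w+1$ and apply Hoeffding's inequality in each. Since $(n/w)^d\gg n$, it is negligible that more than $2\eta\#\Lambda_n$ vertices are not free.

Let $k=\lceil\eta n/w\rceil$. The probability that there are $k$ bad pairs with disjoint tubes is at most
\[
\big((n+1)^{2d}e^{-Aw}\big)^k\le e^{-A\eta n/2}
\]
for large $n$. Assume that neither of these two events occurs. We show that $\cR_n(C\eta)$ holds. As $C$ does not depend on $A$, this proves the proposition.

Call a hyperplane good if all pairs of its vertices are good. Among $11wk$ parallel hyperplanes, $k$ are at mutual distance at least $11w$. So fewer than $11wk$ hyperplanes in each direction are not good. Put $\rho=21wk$, so that $\rho\le22\eta n$ for large $n$. Among any $\rho$ consecutive parallel hyperplanes, one is good.

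Let $\cB$ be the set of free vertices within distance $w$ of a good hyperplane. Then (B3) holds with $\delta=C\eta$. A path of diameter at least $\rho$ meets a good hyperplane at some vertex $x$, and reaches distance $w$ from $x$. By Lemma~\ref{lem:free} for the pair $(x,x)$, it meets $\cB$. This is (B1).

We turn to (B2). Two vertices $x,y$ on good hyperplanes are joined by a broken line of length at most $C(\|y-x\|+\rho)$, made of at most three segments, each joining two vertices of a good hyperplane. If the two hyperplanes are not parallel, pass through their intersection. If they are, use a transverse good hyperplane within distance $\rho$ of $x$. By Lemma~\ref{lem:free}, there is a free vertex within distance $w$ of each corner. So (G2) gives the rough bound
\begin{equation}\label{eq:rough}
\T_n(u,v)\le C\|v-u\|+C\eta n,\qquad u,v\in\cB .
\end{equation}

Let $u,v\in\cB$. Choose vertices $x\in B(u,\rho)$ and $y\in B(v,\rho)$ of $\Lambda_n$ at distance at least $\rho$ from its boundary. If $\|y-x\|\le2\rho$, then \eqref{eq:rough} is enough. Otherwise choose $i$ such that $\|y-x\|$ is attained at a coordinate other than $i$. Consider the $k$ translates of $(x,y)$ by $21wj\,\mathrm e_i$, $0\le j<k$.

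Their tubes are disjoint. Indeed, if $\|s(y-x)+t\mathrm e_i\|\le10w$, then $|s|\,\|y-x\|\le10w$, whence $|t|\le20w$. So one of the translates is good. By Lemma~\ref{lem:free} and (G2), there is a path with passage time at most $\mu(y-x)+\eta n$ whose ends are within $3\rho$ of $u$ and $v$. Its diameter is at least $\rho$, so it meets $\cB$, and its first and last vertices in $\cB$ are within $\rho$ of its ends. Joining these vertices to $u$ and $v$ by \eqref{eq:rough} gives $\T_n(u,v)\le\mu(v-u)+C\eta n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Stop the path when it reaches distance $w$, and suppose that none of its vertices is free. The union $U$ of their light clusters is connected, has diameter at least $w$, and lies in $B(x,2w-1)$. The edges leaving $U$ are heavy and lie in $B(x,2w)$. By (G1), they contain no clump of $w$ edges. Yet they separate $U$ from a hyperplane far from $x$. This contradicts Lemma~\ref{lem:bypass}(ii).
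\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
\emph{Step 1: heavy clumps.} Let $S$ be a set of edges. Consider the sets of $j$ edges all of whose maximal clumps meet $S$. There are at most $2^{\#S}C_0^j$ of them, where $C_0$ depends only on $d$: choose a root in $S$ for each clump, then the sizes, then the shapes. Take $b$ such that $C_0\,\nu((b,\infty))\le e^{-A-1}$. Then (G1) fails with probability at most $Cn^de^{-(A+1)w}=o(e^{-Aw})$. Moreover, if $K(S)$ is the union of the maximal heavy clumps which meet $S$, then
\begin{equation}\label{eq:peierls}
\Pb(\#K(S)\ge j)\le2^{\#S+1-j}.
\end{equation}
It remains to show that (G1) implies (G2) outside an event of probability $O(e^{-cn})$. Here $c>0$ and the implied constant may depend on all the parameters, but not on $n$ or on the pair $(x,y)$.

\emph{Step 2: a skeleton.} Let $M$ be a large integer and $\zeta>0$ a small number, both to be fixed. By \eqref{eq:mu}, there are integers $m\ge1/\zeta$ and $R$ with the following property. For each $z\in\Z^d$ with $\|z\|\le M+1$, with probability at least $1-\zeta$, a path in $B(0,R)$ joins $0$ to $mz$ in time at most $\mu(mz)+m$.

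Move $x,y$ by at most $R+m$ to points $x',y'$ of the box at distance at least $R+m$ from its boundary. Mark the points of $[x',y']$ at distances $0,Mm,\dots,\ell Mm$ from $x'$, where $\ell\le n/(Mm)$ is maximal. Round them to nearest points $z_0,\dots,z_\ell$ of $m\Z^d$. Then $\|z_{i+1}-z_i\|\le(M+1)m$. For a suitable $M=M(\eta)$ and large $n$,
\begin{equation}\label{eq:skeleton}
\sum_{i<\ell}\big(\mu(z_{i+1}-z_i)+m\big)\le\mu(y-x)+\frac{Cn}M+O(1)\le\mu(y-x)+\frac{\eta n}2 .
\end{equation}

Call step $i$ \emph{fast} if a path in $B(z_i,R)$ joins $z_i$ to $z_{i+1}$ in time at most $\mu(z_{i+1}-z_i)+m$, and \emph{slow} otherwise. Each step is slow with probability at most $\zeta$, and these events have a range of dependence in $i$ which is bounded in $n$. By Hoeffding's inequality on residue classes, at most $2\zeta n/(Mm)$ steps are slow, except with probability $O(e^{-cn})$.

\emph{Step 3: filling the gaps.} Fix in advance a shortest lattice path between any two vertices. Given $u\in B(x,w)$ and $v\in B(y,w)$, let $S$ be the union of these paths from $u$ to $z_0$, from $z_\ell$ to $v$, and from $z_i$ to $z_{i+1}$ for each slow step. On the event of Step 2, $\#S\le5d\zeta n$ for large $n$. The set $S$ takes at most $2^{\zeta n}(n+1)^{2d}$ possible values, because $\ell\le\zeta n$. Sum \eqref{eq:peierls} over those values with at most $5d\zeta n$ edges. We obtain $\#K(S)\le7d\zeta n$ for all $u,v$, except with probability $O(e^{-cn})$.

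Assume these bounds and (G1), and let $u,v$ be free. Let $\pi$ be the path from $u$ to $v$ made of $S$ and the paths of the fast steps. It lies in $\Tub_w(x,y)$ for large $n$, so the clumps of $K(S)$ have fewer than $w$ edges. Since $u$ and $v$ are free, Lemma~\ref{lem:bypass}(ii) shows that $K(S)$ does not separate them.

By Lemma~\ref{lem:bypass}(i), they are joined by a self-avoiding path which avoids $K(S)$ and uses only edges of $\pi$ and neighbours of $K(S)$. This path lies in the tube. Outside $K(S)$, the edges of $S$ and the neighbours of $K(S)$ are light. By \eqref{eq:skeleton}, the passage time is at most
\[
\mu(y-x)+\frac{\eta n}2+b\big(\#S+C\#K(S)\big)\le\mu(y-x)+\frac{\eta n}2+Cb\zeta n .
\]
The choice $\zeta=\eta/(2Cb)$ gives (G2).
\end{proof}

\subsection{Comparison with the relaxed metric}
By Proposition~\ref{prop:bulk} and a diagonal argument, there is a sequence $\delta_n\to0$ such that $\cR_n=\cR_n(\delta_n)$ has negligible complement. Increasing $\delta_n$, we may assume that $\delta_n\ge n^{-1/4}$ and that $r_n=n\delta_n$ is an integer. We define $D_n$ with $\theta_n=C_1\delta_n$, for a constant $C_1\ge1$ fixed in the next proof. The \emph{escape time} of $x\in X$ is
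\[
h_n(x)=\frac1n\min\big\{\T_n(\lfloor nx\rfloor,v):v\in\Lambda_n,\ \|v-\lfloor nx\rfloor\|=r_n\big\}.
\]
It depends only on the edges in $B(\lfloor nx\rfloor,r_n)$.

\begin{Lemma}\label{lem:compare}
On $\cR_n$, for large $n$ and all $x,y\in X$:
\begin{enumerate}[(i)]
\item $\hT_n(x,y)\le D_n(x,y)+C\delta_n$ if $\lfloor nx\rfloor,\lfloor ny\rfloor\in\cB$;
\item $\hT_n(x,y)\le h_n(x)+D_n(x,y)+h_n(y)+C\delta_n$;
\item $\hT_n(x,y)\ge h_n(x)+D_n(x,y)+h_n(y)-C\delta_n$ if $\|y-x\|\ge3\delta_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $u,v\in\cB$, and let $\sigma$ be a chain from $u/n$ to $v/n$ with $N$ roads. Replace each road which avoids $\cB/n$ by a jump. In each other road, replace by jumps the parts before the first and after the last visit to $\cB/n$. By (B1), the new jumps have total duration at most $CN\delta_n$. Merge consecutive jumps. At most $N+1$ remain, and they join points of $\cB/n$. By (B2),
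\[
\tfrac1n\T_n(u,v)\le t(\sigma)-N\theta_n+CN\delta_n+(N+1)\delta_n\le t(\sigma)+\delta_n,
\]
provided $C_1\ge C+1$. This gives (i).

(ii) An optimal escape path, stopped at distance $r_n$, has diameter at least $r_n$. So it meets $\cB$ within distance $r_n$ of its start. Apply (i) between two such vertices and use $D_n\le\mu$.

(iii) The balls of radius $r_n$ around $\lfloor nx\rfloor$ and $\lfloor ny\rfloor$ are disjoint. Split an optimal path at its first visit to the first sphere and its last visit to the second. The outer parts take times at least $nh_n(x)$ and $nh_n(y)$. The middle part, seen as a road, has duration at least $D_n(x,y)-C\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:below}, $\hT_n\ge D_n-C\delta_n$ everywhere. On $\cR_n$, Lemma~\ref{lem:compare}(i) gives $\hT_n\le D_n+C\delta_n$ on a subset of $X^2$. This subset has measure at least $1-2\delta_n$ by (B3), and is $2\delta_n$-dense by (B1). Since $D_n$ is $C$-Lipschitz, $\mathfrak d(\hT_n,D_n)\le C\delta_n$ on $\cR_n$.

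The two sequences are thus exponentially equivalent. The inclusion of $\cM$ in $(\mathcal F,\mathfrak d)$ is continuous and injective, so Proposition~\ref{prop:relax}(i) concludes.
\end{proof}

\section{Uniform convergence}\label{sec:unif}

We prove Theorem~\ref{thm:unif} from the following lemma, whose proof comes afterwards.

\begin{Lemma}\label{lem:nocage}
Under \eqref{eq:tail}, $\Pb(\max_Xh_n\le\eps)\ge e^{-o(n)}$ for every $\eps>0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i)]
By \eqref{eq:below} and Proposition~\ref{prop:relax}(iii), both rates are at least $J(D)$. Assume \eqref{eq:tail} and $J(D)<\infty$. Given $\eps$, take $\eta$ from Proposition~\ref{prop:relax}(ii). By FKG, Proposition~\ref{prop:relax}(iii) and Lemma~\ref{lem:nocage},
\[
\Pb\big(D_n\le D+\eta,\ \max h_n\le\eps\big)\ge e^{-nJ(D)-o(n)} .
\]
The same bound holds after intersecting with $\cR_n$ and with $\{\|D_n-D\|_\infty<\eps\}$. On the resulting event, \eqref{eq:below} and Lemma~\ref{lem:compare}(ii) give $\|\hT_n-D\|_\infty\le4\eps$ for large $n$. So both rates equal $J(D)$.

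Conversely, suppose that $t^{d-1}\nu((t,\infty))^{2d}\ge c>0$ for arbitrarily large $t$. For such $t$, put $n=\lfloor t/(2\eps)\rfloor$. If $\hT_n\le D+\eps$, adjacent vertices are at $\T_n$-distance at most $\eps n+C\le t$. So every vertex has an incident edge of weight at most $t$. The even vertices have disjoint sets of incident edges, and there are at least $n^d/2$ of them. Hence
\[
\Pb(\hT_n\le D+\eps)\le\exp\big(-\tfrac12cn^dt^{1-d}\big)\le\exp\big(-\tfrac12c(3\eps)^{1-d}n\big)
\]
for infinitely many $n$. Letting $\eps\to0$ excludes a finite rate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(ii)]
Assume $\alpha=\infty$. From each vertex there is a straight path of $r_n$ edges in $\Lambda_n$. So for all $\lambda>0$,
\[
\Pb(\max h_n>\eps)\le(n+1)^de^{-\lambda\eps n}\,\E[e^{\lambda\tau_e}]^{r_n}.
\]
As $r_n=o(n)$, this event is negligible. By \eqref{eq:below} and Lemma~\ref{lem:compare}(ii), $\hT_n$ and $D_n$ are exponentially equivalent for $\|\cdot\|_\infty$. The LDP with rate function $J$ follows.

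Conversely, assume an LDP with some rate function $I'$. For $n\ge2$, let $F_n$ be the set of $f\in\mathcal F$ such that $f(0,t\mathrm e_1)=0$ for $t<1/n$ and $f(0,\mathrm e_1/n)\ge1$. Let $F$ be the closure of $\bigcup_{n\ge2}F_n$.

If $m$ is not a multiple of $n$, then $t\mapsto\hT_m(0,t\mathrm e_1)$ is constant near $1/n$. So $\hT_m$ is at distance at least $1/2$ from $F_n$. Every $f\in F$ therefore has a neighbourhood which $\hT_m$ cannot enter, for infinitely many $m$. The lower bound forces $I'=\infty$ on $F$. By the upper bound, $\{\hT_n\in F\}$ is negligible. But this event has probability at least $\nu([n,\infty))^d$, so $\alpha=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nocage}]
For $u\in\Lambda_n$, let $p_u=\Pb(h_n(u/n)>\eps)$. By FKG it suffices to show that $\max_up_u\to0$ and $\sum_up_u=o(n)$. Put $\bar\nu(t)=\nu((t,\infty))$ and $\beta=(d-1)/(2d)$, so that $\bar\nu(t)=o(t^{-\beta})$. Choose $\xi>0$ with $(1-\xi)(2d+1)\beta>d-1$.

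We discard two events. The first is that some pair is bad, for $\eta=\eps/4$ and $b$ given by Lemma~\ref{lem:good} with $A=1$. The second is that $B(u,w)$ contains more than $2d$ edges of weight larger than $n^{1-\xi}$. Their total probability is at most
\[
(n+1)^{2d}e^{-w}+\big(Cw^d\,\bar\nu(n^{1-\xi})\big)^{2d+1}=o(n^{1-d}).
\]
Let $K$ be the set of edges in $B(u,w)$ of weight larger than $\eps n/(8d)$. Then $\#K\le2d$ for large $n$.

Suppose that a path avoiding $K$ joins $u$ to distance $w$. Take it self-avoiding and inside $B(u,w)$. Its passage time is at most $\eps n/4+Cw^dn^{1-\xi}\le\eps n/2$, and it contains a free vertex by Lemma~\ref{lem:free}. Choose $y\in\Lambda_n$ at distance $r_n+w$ from $u$, and a free vertex in $B(y,w)$. By (G2), the two free vertices are joined in time at most $C(r_n+w)+\eps n/4$. Hence $h_n(u/n)\le\eps$ for large $n$.

Otherwise, the component $U$ of $u$ after removing $K$ lies in $B(u,w-1)$, and all the edges leaving $U$ belong to $K$. Each hyperplane which meets $U$ contains such an edge. So $U$ meets at most $2d$ hyperplanes in each direction, and $U\subset B(u,2d)$. There are at most $C$ possibilities for $U$.

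Let $j$ be the number of coordinates of $u$ at distance more than $2d$ from $\{0,n\}$. The $d$ coordinate lines through $u$ contain at least $d+j$ edges leaving $U$. Therefore, uniformly in $u$,
\[
p_u\le C\,\bar\nu\big(\eps n/(8d)\big)^{d+j}+o(n^{1-d})=o\big(n^{-\beta(d+j)}\big)+o(n^{1-d}).
\]
At most $Cn^j$ vertices have a given $j$, and $j-\beta(d+j)\le1$ for $0\le j\le d$. Thus $\sum_up_u=o(n)$.
\end{proof}

\section{Pointwise convergence}\label{sec:point}

For fixed $x$ and large $n$, the law of $h_n(x)$ depends only on $\deg(x)$. Any sequence of laws on a compact metric space has a subsequence which follows an LDP \cite[Lemma~4.1.23]{DZ}. So every subsequence has a further one along which, for every $x$, $h_n(x)$ follows an LDP in $[0,\infty]$, with some rate function $\Phi_x$. We call such subsequences \emph{admissible}. Requiring a straight path of $r_n$ edges to have weights at most $b_0$ has probability $e^{-o(n)}$. Hence $\Phi_x(0)=0$.

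\begin{Proposition}\label{prop:factor}
Along an admissible subsequence, $\hT_n$ follows the LDP in $[0,\infty]^{X^2}$ with the good rate function
\[
I_\Phi(F)=\inf\Big\{J(D)+\sum_{x\in X}\Phi_x(h(x)):F=D\oplus h\Big\}.
\]
The whole sequence $(\hT_n)$ follows an LDP in this space if and only if every $(h_n(x))$ follows one.
\end{Proposition}

\begin{Lemma}\label{lem:escape}
\begin{enumerate}[(i)]
\item Along every admissible subsequence, $\Phi_x(t)\ge\alpha\deg(x)t$ for all $x\in X$ and $t\in[0,\infty]$.
\item Under \eqref{eq:reg}, equality holds.
\item If $\alpha>0$ and $(h_n(0))$ follows an LDP, then \eqref{eq:reg} holds.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Along every admissible subsequence we have $I_\Phi\ge I$, with equality under \eqref{eq:reg}. Since every subsequence contains an admissible one, (i) and (ii) follow. Item (iii) follows from the last assertion of Proposition~\ref{prop:factor} and Lemma~\ref{lem:escape}(iii).
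\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Fix a finite set $Z\subset X$. For large $n$ the balls $B(\lfloor nx\rfloor,r_n)$, $x\in Z$, are disjoint. Resample the weights inside them, and let $D_n'$ be the relaxed metric of the new configuration. It has the law of $D_n$. The variables $D'_n$ and $h_n(x)$, $x\in Z$, are independent.

Given a chain, and for each rescaled ball in turn, replace the part between the first and last visits to the ball by a jump. This adds at most $C\#Z\,\delta_n$ to the duration, and the new chain uses no resampled edge. Hence $\|D_n-D_n'\|_\infty\le C\#Z\,\delta_n$.

By Proposition~\ref{prop:relax}(i), the pair $(D_n,h_n|_Z)$ therefore follows the LDP with rate function $J(D)+\sum_{x\in Z}\Phi_x(h(x))$. The Dawson--G\"artner theorem gives the LDP for $(D_n,h_n)$ in the compact space $\cM\times[0,\infty]^X$, with the sum taken over $X$. The map $\oplus$ is continuous, so $D_n\oplus h_n$ follows the LDP with rate function $I_\Phi$.

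By Lemma~\ref{lem:compare}, the restrictions of $\hT_n$ and $D_n\oplus h_n$ to each $Z^2$ are exponentially equivalent. They follow the same LDP, and the Dawson--G\"artner theorem gives the first assertion.

For the second, consider $F=\mu\oplus t\mathbf 1_{\{x\}}$ and suppose that $F=D\oplus h$. For distinct $y,z\ne x$ we have $h(y)\le F(y,z)=\mu(z-y)$. Letting $z\to y$ shows that $h$ vanishes off $x$. Then $D=\mu$ and $h(x)=t$. Since $J(\mu)=0$, we get $I_\Phi(F)=\Phi_x(t)$.

Thus $I_\Phi$ and $(\Phi_x)_{x\in X}$ determine each other. Rate functions are unique, so a sequence follows an LDP exactly when its rate function is the same along all admissible subsequences. The equivalence follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Put $u=\lfloor nx\rfloor$ and $\psi(t)=-\log\nu([t,\infty))$, so that $\liminf_{t\to\infty}\psi(t)/t=\alpha$. If $0<\alpha<\infty$, then \eqref{eq:reg} is equivalent to $\psi(t)/t\to\alpha$. In that case $\nu([t,(1+\eps)t])=e^{-\alpha t+o(t)}$ for all $\eps>0$.

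(i) For large $n$, there are $\deg(x)$ edge-disjoint straight paths of $r_n$ edges from $u$ in $\Lambda_n$. We call them \emph{rays}. For $0\le\lambda<\alpha$,
\[
\Pb(h_n(x)\ge t)\le\big(e^{-\lambda tn}\,\E[e^{\lambda\tau_e}]^{r_n}\big)^{\deg(x)} .
\]
Since $r_n=o(n)$, the bound follows.

(ii) The cases $\alpha=\infty$ and $t=0$ are already settled. The case $t=\infty$ follows from finite $t$ by lower semicontinuity. Let $0<t<\infty$ and $\eps>0$.

Suppose $0<\alpha<\infty$. Require the edges at $u$ to have weights in $[tn,(1+\eps)tn]$, and the other edges of one ray to have weights at most $b_0$. This has probability $e^{-\alpha\deg(x)tn+o(n)}$, and it implies $t\le h_n(x)\le(1+\eps)t+o(1)$.

Suppose $\alpha=0$. By \eqref{eq:reg} and the pigeonhole principle, there is $s=s_n\in[\eps n,2\eps n]$ with $\nu([s,s+1])=e^{-o(n)}$. Let $k=\lceil tn/s\rceil$, which is bounded in $n$. Require all edges with an endpoint in $B(u,k-1)$ to have weights in $[s,s+1]$, and the other edges of one ray to have weights at most $b_0$. This has probability $e^{-o(n)}$. It implies $ks\le nh_n(x)\le k(s+1)+b_0r_n$, hence $t\le h_n(x)\le t+3\eps$ for large $n$.

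In both cases, letting $\eps\to0$ gives $\Phi_x(t)\le\alpha\deg(x)t$.

(iii) We may assume $\alpha<\infty$. If \eqref{eq:reg} fails, there is $c>0$ such that $\psi(n)\ge(\alpha+c)n$ for infinitely many integers $n$. Take $0<\xi<c/\alpha$ and $t=1+\xi$, and suppose that $h_n(0)\ge t$.

Either all $d$ edges at the corner $0$ have weight at least $n$, or some edge $e=\{0,\mathrm e_i\}$ has weight less than $n$. In the second case, consider the $d$ rays together with the path which crosses $e$ and then takes $r_n$ steps in a direction $\mathrm e_j$, $j\ne i$. These $d+1$ paths overlap only in $e$, and each has passage time at least $tn$. So their $O(r_n)$ edges have total weight at least $(d+1)tn-n=(dt+\xi)n$. By Chernoff's bound, along our integers $n$,
\[
\Pb(h_n(0)\ge t)\le e^{-d(\alpha+c)n}+e^{-\alpha(dt+\xi)n+o(n)} .
\]
If the whole sequence follows an LDP with rate function $\Phi_0$, the lower bound gives $\inf_{(t,\infty]}\Phi_0>d\alpha t$.

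On the other hand, $\Pb(h_n(0)\ge t')\ge e^{-d\psi(t'n)}$ for $t'>t$. Since $\psi$ is monotone, $\liminf_n\psi(t'n)/n=\alpha t'$. The upper bound then gives $\inf_{[t',\infty]}\Phi_0\le d\alpha t'$. Letting $t'\downarrow t$ yields a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahl} D.~Ahlberg. A Hsu--Robbins--Erd\H{o}s strong law in first-passage percolation. \emph{Ann. Probab.} 43 (2015).
\bibitem{AT} L.~Ambrosio and P.~Tilli. \emph{Topics on Analysis in Metric Spaces}. Oxford University Press, 2004.
\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985).
\bibitem{CT} R.~Cerf and M.~Th\'eret. Weak shape theorem in first passage percolation with infinite passage times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem{CZ} Y.~Chow and Y.~Zhang. Large deviations in first-passage percolation. \emph{Ann. Appl. Probab.} 13 (2003).
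\bibitem{CN} C.~Cosco and S.~Nakajima. A variational formula for large deviations in first-passage percolation under tail estimates. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{CD} J.~T.~Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981).
\bibitem{CK} J.~T.~Cox and H.~Kesten. On the continuity of the time constant of first-passage percolation. \emph{J. Appl. Probab.} 18 (1981).
\bibitem{DDV} S.~Das, D.~Dauvergne and B.~Vir\'ag. Upper tail large deviations of the directed landscape. arXiv:2405.14924.
\bibitem{DN} B.~Dembin and S.~Nakajima. On the upper tail large deviation rate function for chemical distance in supercritical percolation. arXiv:2211.02605.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 1998.
\bibitem{GM} O.~Garet and R.~Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.} 35 (2007).
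\bibitem{GMPT} O.~Garet, R.~Marchand, E.~B.~Procaccia and M.~Th\'eret. Continuity of the time and isoperimetric constants in supercritical percolation. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Kes} H.~Kesten. Aspects of first passage percolation. Lecture Notes in Mathematics 1180, Springer, 1986.
\bibitem{Nak} S.~Nakajima. Upper tail large deviations for a class of distributions in first-passage percolation. arXiv:1912.13212.
\bibitem{Tim} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem{Ver} J.~Verges. Large deviation principle at speed $n$ for the random metric in first-passage percolation. arXiv:2412.03320.
\bibitem{Verd} J.~Verges. Large deviation principle at speed $n^d$ for the random metric in first-passage percolation. arXiv:2404.09589.
\end{thebibliography}

\end{document}
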